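\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\pa{\partial}
\def\dd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\ke{\kappa_{\mathrm{eff}}}
\def\Ub{\overline{U}}
\def\ut{\widetilde{u}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Fractional Prandtl equations]{An exact well-posedness threshold for the Prandtl equations with fractional tangential dissipation}
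\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Prandtl equations are well posed in Sobolev spaces for monotone planar flows, but a non-degenerate critical point of the velocity profile destroys this property.

We determine how much tangential dissipation $\kappa|D_x|^\alpha$ removes the instability, in two and three dimensions, for a uniform outer flow and general $x$-dependent data. For $\alpha>\frac12$ the system is locally well posed without any structural assumption. For $\alpha<\frac12$ it is ill posed at every smooth datum with a non-degenerate critical point. For $\alpha=\frac12$ we find the exact threshold: the system is well posed if $\kappa>\sigma$ and ill posed if $\kappa<\sigma$, where $4\sigma^2$ is the largest curvature of the initial profile at its critical points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Prandtl equations}
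The Prandtl equations describe the thin layer in which a nearly inviscid fluid adjusts to the no-slip condition on a wall. Let $x\in\T^d$, $d\in\{1,2\}$, be the tangential variable and $y>0$ the normal variable. For a uniform outer flow $U_\infty\in\R^d$, the tangential velocity $u\in\R^d$ and the normal velocity $v$ satisfy
\[
\pa_tu+u\cdot\nabla u+v\,u_y-u_{yy}=0,\qquad v=-\int_0^y\dv u\,\dd y',
\]
with $u=0$ at $y=0$ and $u\to U_\infty$ as $y\to\infty$. Here $\nabla$ and $\dv$ act in $x$ only. The formula for $v$ costs one tangential derivative, and viscosity acts only in $y$. The effect of this loss depends on the shape of the profile.

For $d=1$ and data monotone in $y$, local well-posedness goes back to Oleinik \cite{OS}. Energy proofs in Sobolev spaces were given in \cite{AWXY,MW}; see \cite{ZW} for monotone data with a degenerate critical point. Without monotonicity, solutions have been constructed for analytic data \cite{SC} and for Gevrey data \cite{GM}. Gevrey class $2$ was reached with no structural assumption by Dietert and G\'erard-Varet \cite{DG} for $d=1$, and by Li, Masmoudi and Yang \cite{LMY} for $d=2$.

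On the negative side, G\'erard-Varet and Dormy \cite{GD} found that a shear flow $U(y)$ with a non-degenerate critical point $y_0$ carries modes of frequency $k$ that grow at a rate of order $|k|^{1/2}$. De Anna and Kortum \cite{DK1} related these modes to the harmonic oscillator and wrote them explicitly; their rate is $\frac12|k\,U''(y_0)|^{1/2}$. The instability leads to nonlinear ill-posedness \cite{GuN,GN} and to non-existence for the linearized problem in Gevrey classes \cite{DK2}. For $d=2$ it is also triggered by a turning of the flow direction with height \cite{LWY}. These ill-posedness results concern shear flows.

\subsection{Fractional dissipation}
When a model loses derivatives, one can measure the loss by the weakest fractional dissipation that compensates it. This has been done for several equations.
\begin{itemize}
\item The magneto-geostrophic equation is well posed for dissipation of order above one and ill posed below. At order one, small data are well posed and certain large data are not \cite{FRV}.
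\item The Hall-MHD system is well posed for magnetic diffusion of order above one \cite{CWW}, and ill posed below \cite{JO}.
\item The planar primitive equations are globally well posed for horizontal dissipation of order above one; see \cite{LT} and the references therein.
\end{itemize}
For the Prandtl equations, a full tangential viscosity has been used as a regularization \cite{MW} and studied numerically \cite{GSS}. We know of no earlier Sobolev theory for weaker dissipation and non-monotone data. The mode of \cite{GD} shows that order $\frac12$ is necessary. It gives no upper bound on the growth of other perturbations, or on the growth around a flow that depends on $x$.

\subsection{Main results}
We study, on $\Omega=\T^d\times(0,\infty)$,
\begin{equation}\label{P}
\begin{gathered}
\pa_tu+u\cdot\nabla u+v\,u_y-u_{yy}+\kappa|D|^\alpha u=0,\qquad v=-\int_0^y\dv u\,\dd y',\\
u|_{y=0}=0,\qquad \lim_{y\to\infty}u=U_\infty,\qquad u|_{t=0}=u_0,
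\end{gathered}
\end{equation}
where $D=-i\nabla$, $\kappa>0$ and $0<\alpha\le2$. The outcome is decided by the number
\begin{equation}\label{sigma}
\sigma[u_0]=\tfrac12\sup\Big\{|e\cdot\pa_y^2u_0(x,y)|^{1/2}:\ (x,y)\in\overline\Omega,\ |e|=1,\ e\cdot\pa_yu_0(x,y)=0\Big\},
\end{equation}
with $\sup\emptyset=0$. For $d=1$, the supremum runs over the critical points of the profiles $u_0(x,\cdot)$. Table \ref{tab} lists the results. Ill-posedness means the failure of Definition \ref{def:wp}, which allows any finite loss of derivatives.

\renewcommand{\arraystretch}{1.4}
\begin{table}[ht]
\caption{Local theory of \eqref{P} in Sobolev spaces}\label{tab}
\begin{tabular}{ccccc}
\hline\hline
$0<\alpha<\frac12$ & Supercritical & $\sigma[u_0]>0$ & Ill posed & Theorem \ref{thm:ill}\\ \hline
$\alpha=\frac12$ & Critical & $\kappa<\sigma[u_0]$ & Ill posed & Theorem \ref{thm:ill}\\
$\alpha=\frac12$ & Critical & $\kappa>\sigma[u_0]$ & Well posed & Theorem \ref{thm:well}\\ \hline
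$\frac12<\alpha\le2$ & Subcritical & no condition & Well posed & Theorem \ref{thm:well}\\ \hline\hline
\end{tabular}
\end{table}

The two critical rows involve the same constant, so the threshold is exact. No smallness is required, and the critical points may be degenerate or infinite in number. To treat all rows together, we put
\[
\ke=0\ \ (\alpha<\tfrac12),\qquad \ke=\kappa\ \ (\alpha=\tfrac12),\qquad \ke=\infty\ \ (\alpha>\tfrac12).
\]
Then \eqref{P} is well posed if $\ke>\sigma[u_0]$ and ill posed if $\ke<\sigma[u_0]$. We do not decide the case $\ke=\sigma[u_0]$, and we do not treat non-uniform outer flows.

We use the auxiliary unknowns of \cite{DG,LMY}, which turn the linearized equation into a system that loses only half a derivative. An energy estimate for this system handles $\alpha>\frac12$, but it misses the constant at $\alpha=\frac12$. The main step is a sharp estimate around an arbitrary flow, Lemma \ref{lem:key}. After localization along particle paths, the coupling in the system produces growth at rate $|k\cdot u_{yy}|^{1/2}$. Normal diffusion, enhanced by the shear, removes exactly half of this rate at a critical point, and dominates it elsewhere. A suitable weight in $y$ makes the remaining nonlocal terms small.

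The same estimate gives ill-posedness. In the spirit of Grenier \cite{Gr}, we compare a growing wave packet with an upper bound whose rate is arbitrarily close to that of the packet.

\subsection{Outline of the paper}
Section \ref{sec:pre} contains the function spaces and the linear estimate. Ill-posedness is proved in Section \ref{sec:ill} and well-posedness in Section \ref{sec:well}. Section \ref{sec:crit} spells out the critical case. Lemma \ref{lem:key} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Let $\T=\R/2\pi\Z$ and $\jb{z}=(1+|z|^2)^{1/2}$. We write $\hat f(k)$ for Fourier coefficients in $x$. The space $H^{s,j}$ has the norm
\[
\|f\|_{s,j}^2=\sum_{k\in\Z^d}\sum_{i\le j}\jb{k}^{2s}\big\|\jb{y}\pa_y^i\hat f(k)\big\|_{L^2_y}^2 .
\]
Fix a smooth $\theta(y)$ that vanishes near $0$ and equals $1$ for $y\ge1$, and put $\Ub=\theta U_\infty$. A \emph{datum} is a function $u_0$ with $u_0-\Ub\in H^{7,3}$ and $u_0=\pa_y^2u_0=0$ at $y=0$.

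Always $0<T\le1$. We write $u\in\X_T(M)$ if $u=u_{yy}=0$ at $y=0$ and
\[
\|u-\Ub\|_{L^\infty(0,T;H^{7,3})}+\|\pa_tu\|_{L^\infty(0,T;H^{5,1})}\le M .
\]
\emph{Solutions} are taken in $\X_T=\bigcup_M\X_T(M)$. A datum or solution is \emph{tangentially smooth} if $u-\Ub$ is bounded in $H^{s,3}$ for every $s$. By interpolation, for $u\in\X_T(M)$ the functions $u,u_y,u_{yy}$ are bounded and Lipschitz in $x$, and
\begin{equation}\label{holder}
|u_y(t)-u_y(t')|\lesssim|t-t'|^{3/4},\qquad |u_{yy}(t,x,y)-u_{yy}(t',x,y')|\lesssim|t-t'|^{1/4}+|y-y'|^{1/2}.
\end{equation}

The following notion is a variant of the Lipschitz well-posedness of \cite{GuN}.

\begin{definition}\label{def:wp}
Let $u_0$ be a tangentially smooth datum. We call \eqref{P} \emph{well posed at $u_0$} if it has a tangentially smooth solution $u$ on some $[0,T]$, and there are $m\ge7$ and $r,C>0$ with the following property. Every datum $u_0'$ with $\|u_0'-u_0\|_{m,3}\le r$ has a solution $u'$ on $[0,T]$ such that
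\[
\|u'-u\|_{L^\infty H^{7,3}}\le C,\qquad \|u'-u\|_{L^\infty H^{0,0}}\le C\|u_0'-u_0\|_{m,3}.
\]
\end{definition}

We use the inequality $\sigma[u_0]<\kappa_1$ through the open condition
\begin{equation}\label{H}
|e\cdot u_y|\le b_0\ \Longrightarrow\ |e\cdot u_{yy}|\le4\kappa_1^2\qquad\text{for all }(t,x,y)\text{ and }|e|=1.\tag{H}
\end{equation}

\begin{lemma}\label{lem:open}
If $\kappa_1>\sigma[u_0]$, there are $b_0,r_0>0$ such that \eqref{H} holds for every $u$ with $\|\pa_y^i(u(t)-u_0)\|_{L^\infty}\le r_0$ for $i=1,2$.
\end{lemma}
\begin{proof}
Take $\kappa_0\in(\sigma[u_0],\kappa_1)$. The set of $(x,y,e)$ with $|e\cdot\pa_y^2u_0|\ge4\kappa_0^2$ is compact, and $e\cdot\pa_yu_0$ does not vanish on it. So $|e\cdot\pa_yu_0|\ge2b_0>0$ there. Take $r_0=\min\{b_0/2,\,4\kappa_1^2-4\kappa_0^2\}$.
\end{proof}

For large $R$, let $\chi=\chi_R$ be the trigonometric polynomial whose coefficients are proportional to $\psi(R^{-5/9}k)$, for a fixed bump function $\psi$ supported in the unit ball. We normalize it so that
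\begin{equation}\label{chi}
\|\chi\|_{L^2}=1,\qquad \||x|\chi\|_{L^2}\lesssim R^{-5/9},\qquad \|\nabla\chi\|_{L^2}\lesssim R^{5/9},\qquad \||x|\nabla\chi\|_{L^2}\lesssim1 .
\end{equation}
Here $|x|$ is the distance to $0$ in $\T^d$, and the bounds follow from Plancherel's identity.

Implicit constants may depend on $M$, $U_\infty$, $\kappa$, $\alpha$, $b_0$, $\kappa_1$ and the number $\kappa_2$ below. They never depend on $R$ or on the parameters $\eps,\gamma$. Dependence on the parameter $N$ is displayed, except in Section \ref{sec:ill}, where $N$ is fixed.

\subsection{The auxiliary unknowns}
To include a regularization, let $a(k)=\kappa|k|^\alpha+\eps|k|^2$ with $0\le\eps\le1$. Given $u\in\X_T(M)$, not necessarily a solution, put $v=-\int_0^y\dv u$ and
\[
L=\pa_t+u\cdot\nabla+v\pa_y-\pa_y^2+a(D).
\]
The linearized problem is
\begin{equation}\label{lin}
Lw+w\cdot\nabla u+Wu_y=f,\qquad W=-\int_0^y\dv w\,\dd y',\qquad w|_{y=0}=0 .
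\end{equation}
We always assume $w\in L^\infty H^{7,3}$ and $\pa_tw\in L^\infty H^{5,1}$. Following \cite{DG,LMY}, define $\xi$ and $V=(\phi,\lambda)$ by
\[
L\xi=-W,\qquad \xi|_{t=0}=\xi|_{y=0}=0,\qquad \phi=\xi_y,\qquad \lambda=w-\xi u_y .
\]

To construct $\xi$, solve $(\pa_t+U_\infty\cdot\nabla+a(D))\xi_\infty=-W|_{y=\infty}$ with zero datum. By Hardy's inequality, $\xi-\theta\xi_\infty$ solves a Dirichlet problem for $L$ with source in $L^\infty H^5_xL^2_y$. The usual energy estimates put it in $L^\infty H^4_xH^1_y\cap L^2H^4_xH^2_y$. Thus $\xi\in L^\infty H^4_xL^\infty_y$, and $\phi$ solves the Neumann problem for
\[
L\phi-(\dv u)\phi=\dv w-u_y\cdot\nabla\xi\in L^\infty H^{3,0}.
\]
A weighted energy estimate gives
\begin{equation}\label{crude}
\|V\|_{L^\infty H^{2,0}}+\|V\|_{L^2H^{2,1}}\lesssim\|w\|_{L^\infty H^{7,3}} .
\end{equation}

Let $q=(\pa_t+u\cdot\nabla+v\pa_y-\pa_y^2)u_y$, which is bounded in $H^{5,0}$. Then
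\[
L(\xi u_y)=-Wu_y+\xi q-2u_{yy}\phi+[a(D),u_y]\xi .
\]
Subtract this from \eqref{lin}, and insert $w=\lambda+\xi u_y$ in the equation for $\phi$. We obtain
\begin{equation}\label{sys}
\LL V:=LV-\MM V-\RR V=(0,f),\qquad \phi_y=\lambda=0\ \text{ at }y=0,\qquad V(0)=(0,w(0)),
\end{equation}
where, with $\xi=\int_0^y\phi$,
\[
\MM V=\begin{pmatrix}\dv\lambda\\ 2u_{yy}\phi\end{pmatrix},\qquad
\RR V=\begin{pmatrix}\xi\dv u_y+(\dv u)\phi\\ -(\lambda+\xi u_y)\cdot\nabla u-\xi q-[a(D),u_y]\xi\end{pmatrix}.
\]

\subsection{The sharp linear estimate}
Fix $\kappa_2>\kappa_1$. For $\gamma\ge1$ put
\[
A(k)=\max\{\gamma+a(k),\,\kappa_2|k|^{1/2}\},\qquad B=A(D)^{1/2},\qquad \Gamma=\{k:A(k)=\gamma+a(k)\}.
\]
Separating the cases $|k-l|\le|l|/2$ and $|k-l|>|l|/2$, one checks that
\begin{equation}\label{symb}
\jb{k}^{1/2}\lesssim A(k)\lesssim\jb{k-l}^2A(l),\qquad |a(k)-a(l)|\lesssim\jb{k-l}^2\jb{l}^{-1}A(l).
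\end{equation}
In the first case we also have $|A(k)-A(l)|\lesssim A(l)|k-l|/|l|$.

Let $\HH=L^2(\Omega)\times(H^{1/2}_xL^2_y)^d$, without weight in $y$. Below, all pairs $V$ have the regularity in \eqref{crude} and satisfy the boundary conditions in \eqref{sys}.

\begin{lemma}\label{lem:key}
Let $u\in\X_T(M)$ satisfy \eqref{H}, and let $\gamma$ be large. If
\[
\big(\pa_t+u\cdot\nabla+v\pa_y-\pa_y^2+A(D)\big)V=\MM V+G,
\]
then
\[
\|V\|_{L^\infty\HH}+\|BV\|_{L^2\HH}+\|V_y\|_{L^2\HH}\lesssim\|V(0)\|_\HH+\|B^{-1}G\|_{L^2\HH}.
\]
\end{lemma}

The terms of $\RR$ that contain $\xi$ have the same order as $\MM$. We make them small with the weight
\[
\varrho(y)=\jb{y}\exp(-N\arctan^2y),\qquad N\ge1 .
\]
Note that $\varrho'(0)=0$ and $e^{-3N}\jb y\le\varrho\le\jb y$. Put
\[
\|f\|_{(s)}=\|\varrho f\|_{H^s_xL^2_y},\qquad \|V\|_*=\|\varrho V\|_\HH .
\]
An extra index $p\in\{2,\infty\}$ denotes the $L^p(0,T)$ norm after multiplication by $e^{-\gamma t}$. For example, $\|V\|_{2,*}^2=\int_0^Te^{-2\gamma t}\|V\|_*^2\,\dd t$. Finally, let
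\[
\E(V)=\|V\|_{\infty,*}+\|BV\|_{2,*}+\|V_y\|_{2,*}.
\]

With $S=\arctan y$, we have $\int_0^Se^{-2N(S^2-s^2)}\dd s\le N^{-1/2}$. Cauchy--Schwarz and the substitution $s=\arctan y'$ therefore give
\begin{equation}\label{volt0}
\varrho(y)\Big|\int_0^yg\,\dd y'\Big|\le N^{-1/4}\jb{y}\,\|\varrho g\|_{L^2_y}.
\end{equation}
Suppose that $\hat g(k)=\sum_lK(k,l)\hat h(k-l)\hat\xi(l)$, where $|K(k,l)|\le\jb{k-l}^{7/2}n(l)$. Then \eqref{volt0} and Young's inequality on $\Z^d$ yield
\begin{equation}\label{volt}
\|g\|_{(0)}\lesssim N^{-1/4}\|h\|_{5,0}\,\|n(D)\phi\|_{(0)} .
\end{equation}

\begin{proposition}\label{prop:lin}
Let $u\in\X_T(M)$ satisfy \eqref{H}. Let $N$ be large, and let $\gamma$ be large depending on $N$. If $V$ has Fourier support in $\Gamma$, then
\[
\E(V)\lesssim\|V(0)\|_*+\|B^{-1}\LL V\|_{2,*}.
\]
\end{proposition}
\begin{proof}
We first bound $\RR V$. Its first component and the term $\lambda\cdot\nabla u$ are bounded on the weighted space, and $\|B^{-1}\|\le\gamma^{-1/2}$. For $h=q+u_y\cdot\nabla u$, \eqref{symb} and \eqref{volt} give
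\[
\|B^{-1}(\xi h)\|_{(1/2)}\lesssim\|\xi h\|_{(1/4)}\lesssim N^{-1/4}\|\phi\|_{(1/4)}\lesssim N^{-1/4}\|B\phi\|_{(0)}.
\]
For the commutator, apply \eqref{volt} with $h=u_y$ and
\[
K(k,l)=A(k)^{-1/2}\jb{k}^{1/2}\big(a(k)-a(l)\big),\qquad |K(k,l)|\lesssim\jb{k-l}^{7/2}A(l)^{1/2}.
\]
Altogether, $\|B^{-1}\RR V\|_*\lesssim(N^{-1/4}+\gamma^{-1/2})\|BV\|_*$.

Now apply Lemma \ref{lem:key} to $e^{-\gamma t}\varrho V$. This pair satisfies the same boundary conditions, and $\gamma+a(D)=A(D)$ on its Fourier support. The weight produces the source $(v\varrho'-\varrho'')V-2\varrho'V_y$, whose $\HH$ norm is at most $C_N(\|V\|_*+\|V_y\|_*)$. Hence
\[
\E(V)\lesssim\|V(0)\|_*+\|B^{-1}\LL V\|_{2,*}+(N^{-1/4}+C_N\gamma^{-1/2})\,\E(V).
\]
The last term is absorbed by choosing first $N$ and then $\gamma$.
\end{proof}

\section{Ill-posedness below the threshold}\label{sec:ill}
In this section $\eps=0$, $\alpha\le\frac12$, and $\sigma=\sigma[u_0]$.

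\begin{theorem}\label{thm:ill}
Let $u_0$ be a tangentially smooth datum with $\ke<\sigma[u_0]$. Then \eqref{P} is not well posed at $u_0$.
\end{theorem}

We argue by contradiction, and take $u$ and $m$ from Definition \ref{def:wp}. All coefficients of $\LL$, including $q$, are then smooth in $x$.

\subsection{A growing wave packet}
Since $\sigma>0$, the supremum in \eqref{sigma} is attained at some $(x_0,y_0,e)$. We have $y_0>0$, because $\pa_y^2u_0$ vanishes on the wall. Let $b=\pa_yu_0$ and $c=\pa_y^2u_0$ at $(x_0,y_0)$. For large $R$, choose $k\in\Z^d$ with $|k-Re|\le1$, and put
\[
\omega=(i\,k\cdot c/2)^{1/2},\quad \re\omega>0,\qquad \mu=\re\omega-a(k).
\]
Then
\begin{equation}\label{mu}
k\cdot b=O(1),\qquad \mu=(\sigma-\ke+o(1))R^{1/2}.
\end{equation}

Let $\dot X=u(t,X,y_0)$ with $X(0)=x_0$, and write $x'=x-X(t)$, $\eta=y-y_0$. Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $y_0$. Define
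\[
V^a=(\phi^a,\lambda^a)=R^{-3/8}\chi(x')\zeta(y)\,e^{ik\cdot x'-\omega\eta^2/2-(\omega+a(k))t}\,\big(\omega\sinh2\omega t,\ c\cosh2\omega t\big).
\]
The Gaussian has $L^2$ norm of order $R^{-1/8}$, so
\[
\|V^a(t)\|_*\simeq\|\re V^a(t)\|_*\simeq e^{\mu t}.
\]

\begin{lemma}\label{lem:packet}
If $P$ is a bounded Fourier multiplier supported in the ball of radius $2R$, then
\[
\|P\LL V^a(t)\|_*\lesssim R^{4/9}(1+R^{1/2}t)\,e^{\mu t}.
\]
\end{lemma}
\begin{proof}
Without the factor $\chi\zeta$, and in the variables $(t,x',\eta)$, the pair solves exactly
\[
\big(\pa_t+\omega^2\eta^2-\pa_\eta^2+a(k)\big)(\phi,\lambda)=(ik\cdot\lambda,\,2c\phi).
\]
Because of $P$, it suffices to estimate the remaining terms in the norm $\|\phi\|_{(0)}+R^{1/2}\|\lambda\|_{(0)}$. By \eqref{holder},
\[
u-\dot X=b\eta+\tfrac12c\eta^2+O\big(|x'|+t^{3/4}|\eta|+t^{1/4}\eta^2+|\eta|^{5/2}\big).
\]
On the packet, each factor $|\eta|$ contributes $R^{-1/4}$, and \eqref{chi} governs $|x'|$ and $\nabla\chi$. Put $\tau=1+R^{1/2}t$. Relative to $e^{\mu t}$, the errors have the following sizes.
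\begin{itemize}
\item Tangential transport gives $R^{4/9}+R^{3/8}\tau$ when the derivative falls on $e^{ik\cdot x'}$, by \eqref{mu}. It gives $R^{11/36}$ when the derivative falls on $\chi$.
\item The term $v\pa_y$ gives $R^{1/4}$. The terms $a(D)-a(k)$ and $\dv-ik\cdot$ give $R^{1/18}$.
\item Replacing $u_{yy}$ by $c$ gives $R^{3/8}\tau$.
\item The term $\RR V^a$ gives $R^{3/8}$, since $\|\int_0^y\phi^a\|_{L^2_xL^\infty_y}\lesssim R^{-1/8}e^{\mu t}$.
\end{itemize}
Terms containing derivatives of $\zeta$ are exponentially small.
\end{proof}

\subsection{Nonlinear ill-posedness}
\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{Step 1: parameters.} Take $\kappa_2>\kappa_1>\sigma$ and $\vartheta\in(0,1)$, and set
\[
\gamma=(\kappa_2-\ke)\big((1+\vartheta)R\big)^{1/2}.
\]
The ball of radius $(1+\vartheta)R$ lies in $\Gamma$. By \eqref{mu}, we can fix $\kappa_2-\sigma$ and $\vartheta$ so small that, for large $R$,
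\[
R^{1/2}\lesssim\gamma-\mu\le\frac{\mu}{36(4m+8)}.
\]
Put $t_R=\log R/(36(\gamma-\mu))$. Then $t_R\to0$ and
\begin{equation}\label{tR}
e^{\gamma t_R}=R^{1/36}e^{\mu t_R},\qquad e^{\mu t_R}\ge R^{4m+8}.
\end{equation}
We work on $[0,t_R]$, where \eqref{H} holds by Lemma \ref{lem:open} and \eqref{holder}. Fix $N$ as in Proposition \ref{prop:lin}. For large $R$ that proposition applies with our $\gamma$.

\emph{Step 2: the perturbed solution.} Let $\delta=R^{-4m-7}$ and $u_0'=u_0+\delta\re\lambda^a(0)$. Since $\|\lambda^a(0)\|_{m,3}\lesssim R^{m+1}$, this datum has a solution $u'$ as in Definition \ref{def:wp}. The function $w=(u'-u)/\delta$ solves \eqref{lin} with
\[
f=-\delta(w\cdot\nabla w+Ww_y),\qquad \|w\|_{0,0}\lesssim R^{m+1},\qquad \|w\|_{7,3}\lesssim\delta^{-1}.
\]
Interpolating between the last two bounds,
\[
\|f\|_{1,0}\lesssim\delta\|w\|_{2,1}^2\lesssim\delta^{1/3}R^{4(m+1)/3}=R^{-1}.
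\]
Let $V$ be the pair associated with $w$, and put $Y=V-\re V^a$. Then $Y(0)=0$ and $\LL Y=(0,f)-\re\LL V^a$. By \eqref{crude},
\begin{equation}\label{poly}
\sup_t\|V(t)\|_*+\|Y\|_{\infty,*}+\|Y_y\|_{2,*}\lesssim R^{4m+7}.
\end{equation}

\emph{Step 3: removal of high frequencies.} Let $n=4(4m+9)$. Choose even smooth functions $\psi_0,\dots,\psi_n$, compactly supported in the open ball of radius $1+\vartheta$. We require $\psi_0=1$ near the unit sphere and $\psi_{i+1}=1$ near $\operatorname{supp}\psi_i$. Put $P_i=\psi_i(D/R)$, so that $P_0V^a=V^a$. We claim that
\begin{equation}\label{comm}
\|[\LL,P_i]Y\|_*\lesssim\|P_{i+1}Y\|_*+\|P_{i+1}Y_y\|_*+R^{-n}\big(\|Y\|_*+\|Y_y\|_*\big).
\end{equation}
Indeed, the Fourier kernel of each term of $[\LL,P_i]$, from frequency $l$ to frequency $l'$, contains a rapidly decreasing function of $l'-l$ and the factor $\psi_i(l/R)-\psi_i(l'/R)$. This factor is $O(|l'-l|/R)$ and vanishes unless $\min\{|l|,|l'|\}\le2R$. It thus compensates one tangential derivative, which is the most that any term with a variable coefficient loses. The terms with $\xi$ are bounded using \eqref{volt0}. On $(1-P_{i+1})Y$, the factor vanishes unless $|l'-l|\gtrsim R$, which gives the gain $R^{-n}$. This proves \eqref{comm}.

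Apply Proposition \ref{prop:lin} to $P_iY$, using $\|B^{-1}\|\lesssim R^{-1/4}$. By Lemma \ref{lem:packet} and $\gamma-\mu\gtrsim R^{1/2}$, we have $\|P_i\LL Y\|_{2,*}\lesssim R^{4/9-1/4}$. Together with \eqref{poly} and \eqref{comm}, this gives
\[
\E(P_iY)\lesssim R^{-1/18}+R^{-1/4}\,\E(P_{i+1}Y),\qquad 0\le i<n.
\]
Moreover $\E(P_nY)\lesssim R^{4m+8}$ by \eqref{poly}. Iterating, we find $\E(P_0Y)\lesssim R^{-1/18}$.

By \eqref{tR}, it follows that $\|P_0Y(t_R)\|_*\lesssim R^{-1/36}e^{\mu t_R}$. Hence
\[
\|P_0V(t_R)\|_*\gtrsim e^{\mu t_R}\ge R^{4m+8},
\]
which contradicts \eqref{poly} for large $R$.
\end{proof}

\section{Well-posedness above the threshold}\label{sec:well}

\begin{theorem}\label{thm:well}
Let $u_0$ be a datum with $u_0-\Ub\in H^{21/2,0}$ and $\ke>\sigma[u_0]$. There are $T,M,r,C>0$ such that every datum $u_0'$ with
\[
\|u_0'-u_0\|_{7,3}+\|u_0'-u_0\|_{21/2,0}\le r
\]
has a unique solution $u'\in\X_T$ of \eqref{P}. These solutions lie in $\X_T(M)$ and have the following properties.
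\begin{enumerate}
\item Any two of them satisfy $\|u'-u''\|_{L^\infty H^{0,0}}\le C\|u_0'-u_0''\|_{1/2,0}$.
\item If $u_0'-\Ub\in H^{m+1/2,0}$ for an integer $m\ge10$, then $u'-\Ub\in L^\infty(0,T;H^{m,0})$.
\item If $u_0'$ is tangentially smooth, so is $u'$.
\end{enumerate}
In particular, if $u_0$ is tangentially smooth, then \eqref{P} is well posed at $u_0$.
\end{theorem}

Fix $\sigma[u_0]<\kappa_1<\kappa_2<\ke$, and take $b_0,r_0$ from Lemma \ref{lem:open}. For large $\gamma$ we now have $\Gamma=\Z^d$. Denote by $(\mathrm P_\eps)$ the system \eqref{P} with $\kappa|D|^\alpha$ replaced by $a(D)$, and write $\ut=u-\Ub$.

\subsection{The linearized equation}
\begin{lemma}\label{lem:w}
Let $u\in\X_T(M)$ satisfy \eqref{H}. For every $\nu\in(0,1)$ one can choose $N$ and $\gamma$ such that the solutions of \eqref{lin} obey
\[
\|w\|_{\infty,(0)}+\|w_y\|_{2,(0)}+\nu^{-1}\|w\|_{2,(1/4)}\le C_0\big(\|w(0)\|_{(1/2)}+\|f\|_{2,(1/4)}\big),
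\]
where $C_0$ does not depend on $\nu$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:lin}, \eqref{sys} and \eqref{symb} give $\E(V)\lesssim\|w(0)\|_{(1/2)}+\|f\|_{2,(1/4)}$. We have $w=\lambda+\xi u_y$ and $w_y=\lambda_y+\phi u_y+\xi u_{yy}$. So \eqref{volt} yields
\[
\|w\|_{(0)}\lesssim\|V\|_*,\qquad \|w_y\|_{(0)}\lesssim\|V\|_*+\|V_y\|_*,\qquad \|w\|_{(1/4)}\lesssim(\gamma^{-1/2}+N^{-1/4})\|BV\|_* .
\]
Choose $N$ and $\gamma$ so large that $\gamma^{-1/2}+N^{-1/4}\le\nu$.
\end{proof}

\subsection{Energy estimates on tangential derivatives}
\begin{proposition}\label{prop:top}
Let $u\in\X_T(M)$ be a tangentially smooth solution of $(\mathrm P_\eps)$ satisfying \eqref{H}. For every integer $m\ge10$,
\[
\|\ut\|_{L^\infty H^{m,0}}\le C(m,M)\big(1+\|\ut(0)\|_{m+1/2,0}\big).
\]
\end{proposition}
\begin{proof}
For $|\beta|=m$, the function $w=\pa_x^\beta u$ solves \eqref{lin} with
\[
\hat f_\beta(n)=-i^m\sum_{k+l=n}\big((k+l)^\beta-k^\beta-l^\beta\big)\Big((i\,l\cdot\hat u(k))\,\hat u(l)+\hat v(k)\,\hat u_y(l)\Big).
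\]
The first bracket is $O(|k||l|(|k|+|l|)^{m-2})$. Let $Z=(\pa_x^\beta u)_{|\beta|=m}$. We apply Young's inequality on $\Z^d$, with the lower frequency in $\ell^1$. In the product $\hat u\hat u$, the low-frequency factor is taken in $L^\infty_y$. In the product $\hat v\hat u_y$, we take $\hat v$ in $L^\infty_y$ if $|k|\le|l|$, and use \eqref{volt0} if $|k|>|l|$. This gives
\[
\|f_\beta\|_{(1/4)}\le C_1\big(\|Z\|_{(1/4)}+\|Z_y\|_{(-3/4)}\big),
\]
where $C_1=C_1(m,M)$ does not depend on $N$. Splitting into high and low frequencies,
\[
\|Z_y\|_{(-3/4)}\le\nu\|Z_y\|_{(0)}+C(\nu,m,M).
\]
Sum the estimates of Lemma \ref{lem:w} over $\beta$. For $\nu$ small in terms of $C_0$, $C_1$ and $m$, the terms $\|Z\|_{2,(1/4)}$ and $\nu\|Z_y\|_{2,(0)}$ on the right are absorbed. With $N$ and $\gamma$ now fixed, $e^{-\gamma t}\varrho$ is comparable to $\jb y$, and the claim follows.
\end{proof}

\subsection{Energy estimates on normal derivatives}
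Write $(\mathrm P_\eps)$ as
\begin{equation}\label{heat}
\pa_t\ut-\ut_{yy}+a(D)\ut=F:=\Ub''-u\cdot\nabla u-vu_y .
\end{equation}
The functions $\ut$, $\ut_{yy}$ and $F$ vanish at $y=0$. The odd extensions of $\ut$ and $F$ therefore keep three and two derivatives in $y$, respectively.

For $s\ge7$, the product rule and the inequality $\|\ut\|_{s+1,2}\lesssim\|\ut\|_{s,3}+\|\ut\|_{s+3,0}$ give
\begin{equation}\label{F}
\|F\|_{s,2}+\|F\|_{s+2,0}\le C(s,M)\big(1+\|\ut\|_{s,3}+\|\ut\|_{s+3,0}\big).
\end{equation}
The energy estimate for the odd extension of \eqref{heat}, with one derivative of $F$ moved onto the normal dissipation, is
\begin{equation}\label{low}
\frac{\dd}{\dd t}\|\ut\|_{s,3}^2\le C(s,M)\big(1+\|\ut\|_{s,3}^2+\|\ut\|_{s+3,0}^2\big).
\end{equation}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:well}]
Let $\eps>0$, and truncate $u_0'$ to frequencies $|k|\le1/\eps$. On odd functions, the semigroup of \eqref{heat} maps $H^{s,2}\cap H^{s+2,0}$ into $H^{s,3}\cap H^{s+3,0}$ with norm $O((\eps t)^{-1/2})$. By \eqref{F} and its analogue for differences, the contraction principle gives a tangentially smooth solution $u^\eps$ of $(\mathrm P_\eps)$. It continues as long as $\ut^\eps$ is bounded in $H^{7,3}\cap H^{10,0}$.

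Let $K=\|u_0-\Ub\|_{7,3}+1$ and $r\le1$. Suppose that $\|\ut^\eps\|_{7,3}\le2K$ on $[0,T']$, where $T'\le T$. The equation then gives $u^\eps\in\X_{T'}(M)$, with $M$ independent of $\eps$. If $r$, $\eps$ and $T$ are small, \eqref{holder} gives
\begin{equation}\label{near}
\|\pa_y^i(u^\eps(t)-u_0)\|_{L^\infty}\le r_0/2,\qquad i=1,2,
\end{equation}
so \eqref{H} holds. Proposition \ref{prop:top} bounds $\ut^\eps$ in $H^{10,0}$. Then \eqref{low} with $s=7$ gives $\|\ut^\eps(t)\|_{7,3}^2\le K^2+Ct$, with $C$ independent of $\eps$. For small $T$ this improves the assumed bound. Thus $u^\eps$ exists on $[0,T]$, lies in $\X_T(M)$, and satisfies \eqref{near}.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, together with its first spatial derivatives, to a solution $u'\in\X_T(M)$ of \eqref{P}. Properties (2) and (3) follow from Proposition \ref{prop:top} and \eqref{low}, whose bounds are uniform in $\eps$.

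Since the nonlinearity is quadratic, the difference of two solutions $u',u''$ solves \eqref{lin} with $f=0$ around their midpoint $\frac12(u'+u'')$. For two of the solutions just constructed, the midpoint satisfies \eqref{near}, hence \eqref{H}. Lemma \ref{lem:w} gives (1).

Finally, let $u''\in\X_T$ be any solution with datum $u_0'$. If $u''=u'$ at some time, then by \eqref{near} and \eqref{holder} the midpoint satisfies \eqref{H} for a short time afterwards. Lemma \ref{lem:w} gives $u''=u'$ on that interval. By continuity, $u''=u'$ on $[0,T]$.
\end{proof}

\section{The critical case}\label{sec:crit}
At $\alpha=\frac12$, Theorems \ref{thm:ill} and \ref{thm:well} combine as follows.

\begin{theorem}
Let $\alpha=\frac12$ and let $u_0$ be a tangentially smooth datum. Then \eqref{P} is well posed at $u_0$ if $\kappa>\sigma[u_0]$, and is not well posed at $u_0$ if $\kappa<\sigma[u_0]$.
\end{theorem}

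For $d=1$, the condition $\kappa>\sigma[u_0]$ says that the maximum of $|\pa_y^2u_0|$ over the critical points is less than $4\kappa^2$. If all critical points are degenerate, every $\kappa>0$ suffices. Otherwise, as $u_0$ and $U_\infty$ are multiplied by a growing constant, the transition takes place at a single amplitude.

For $d=2$, a point where $\pa_yu_0\ne0$ contributes $|\pa_yu_0\wedge\pa_y^2u_0|/|\pa_yu_0|$ to the supremum defining $4\sigma^2$. A point where $\pa_yu_0=0$ contributes $|\pa_y^2u_0|$. Thus any turning of the shear direction with height makes the threshold positive.

\appendix
\section{Proof of the sharp linear estimate}\label{app}
We prove Lemma \ref{lem:key}. In this appendix, $\|\cdot\|$ is the unweighted $L^2$ norm in space and $\|\cdot\|_2$ is the unweighted $L^2$ norm in space and $t\in(0,T)$.

\subsection{Reduction to one dyadic block}
Let $\Delta_j=\varphi_j(D)$, $j\ge0$, be an inhomogeneous Littlewood--Paley decomposition. Put $R=2^j$, and let $A_j$ be the value of $A$ at $|k|=R$. The pair $V_j=(\Delta_j\phi,R^{1/2}\Delta_j\lambda)$ solves
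\begin{equation}\label{block}
\big(\pa_t+u\cdot\nabla+v\pa_y-\pa_y^2+A(D)\big)V_j=\begin{pmatrix}0&R^{-1/2}\dv\\ 2R^{1/2}u_{yy}&0\end{pmatrix}V_j+G_j .
\end{equation}
The source $G_j$ consists of the rescaled block of $G$ and of the commutators of $\Delta_j$ with $u\cdot\nabla$, $v\pa_y$ and $u_{yy}$. For $s\in\{0,\frac12\}$ we have
\[
\sum_j2^{2js}|\varphi_j(k)-\varphi_j(l)|^2\lesssim\jb{k-l}^2\jb{l}^{2s-2}.
\]
Applying this to the commutators, and using $A_j\ge\gamma$,
\[
\sum_jA_j^{-1}\|G_j\|^2\lesssim\|B^{-1}G\|_\HH^2+\gamma^{-1}\big(\|V\|_\HH^2+\|V_y\|_\HH^2\big).
\]
For large $\gamma$, it thus suffices to prove the following estimate, in which we drop the index of $V_j$ and $G_j$:
\begin{equation}\label{goal}
\sup_t\|V\|^2+A_j\|V\|_2^2+\|V_y\|_2^2\lesssim\|V(0)\|^2+A_j^{-1}\|G\|_2^2 .
\end{equation}

The field $(u,v)$ is divergence free and vanishes on the wall. So the energy inequality for \eqref{block} gives \eqref{goal} with the extra term $R^{1/2}\|V\|_2^2$ on the right. This term is absorbed if $A_j\ge KR^{1/2}$, for a large constant $K$.

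Otherwise $A_j\simeq R^{1/2}$, and $R\ge(\gamma/K)^2$ is large. In this case we shall prove
\begin{equation}\label{claim}
R^{1/2}\|V\|_2\lesssim R^{1/4}\|V(0)\|+\mathcal D,\qquad \mathcal D:=\|G\|_2+R^{4/9}\|V\|_2+R^{2/9}\|V_y\|_2 .
\end{equation}
It implies
\[
R^{1/2}\|V\|_2^2\lesssim\|V(0)\|^2+R^{-1/2}\|G\|_2^2+R^{-1/18}\|V_y\|_2^2 ,
\]
and inserting this in the energy inequality yields \eqref{goal}. From now on, $\ell=R^{-2/9}$.

\subsection{The region near the wall}
Let $\zeta(y)$ be a cutoff at scale $\ell$, equal to $1$ for $y\le2\ell$ and to $0$ for $y\ge3\ell$. Since $u_{yy}=0$ on the wall, \eqref{holder} gives $R^{1/2}|u_{yy}|\lesssim R^{7/18}$ on its support. Hence $\zeta V$ solves \eqref{block}, with the lower left entry of the matrix removed, up to a source of size $O(\mathcal D)$.

This system is triangular. For the scalar operator on the left of \eqref{block} and a function $g$ of frequency $R$, the energy inequality gives
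\[
R^{1/2}\|g\|_2\lesssim R^{1/4}\|g(0)\|+\|\text{source}\|_2 .
\]
Apply this to the second component of $\zeta V$ and then to the first. We obtain \eqref{claim} with $\zeta V$ on the left.

\subsection{Localization along particle paths}
Extend $u$ outside $[0,T]$ so that it is constant in time on each side. Let $\theta_1(t)$ and $\theta_2(y)$ be rescaled bump functions of unit $L^2$ norm, supported in $|t|\le\ell^2$ and $|y|\le\ell$. For $t_0\in\R$, $x_0\in\T^d$ and $y_0>\ell$, let $\dot X=u(t,X,y_0)$ with $X(t_0)=x_0$. Put $b=u_y$ and $c=u_{yy}$ at $(t_0,x_0,y_0)$, and
\[
F(t,x',\eta)=\theta_1(t-t_0)\,\chi(x')\,\theta_2(\eta)\,V\big(t,X(t)+x',y_0+\eta\big).
\]
This function has Fourier support in $R/4\le|k|\le4R$. On $\T^d\times\R$ it solves
\begin{equation}\label{frozen}
\Big(\pa_t+\big(b\eta+\tfrac12c\eta^2\big)\cdot\nabla-\pa_\eta^2+A(D)\Big)F=\begin{pmatrix}0&R^{-1/2}\dv\\ 2R^{1/2}c&0\end{pmatrix}F+E,
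\end{equation}
which defines $E$.

For $|t-t_0|\le\ell^2$, the map $x_0\mapsto X(t)$ has Jacobian $1+O(\ell^2)$. So, integrating over $(t_0,x_0,y_0)$,
\begin{equation}\label{avg}
\|1_{y\ge2\ell}V\|_2^2\lesssim\int\|F\|_2^2,\qquad \int\|F(0)\|^2\lesssim\|V(0)\|^2,\qquad \int\|E\|_2^2\lesssim\mathcal D^2 .
\end{equation}
To verify the last bound, note that by \eqref{holder}, on the support of $F$,
\[
|u-\dot X-b\eta-\tfrac12c\eta^2|\lesssim|x'|+\ell^{5/2},\qquad |u_{yy}-c|\lesssim|x'|+\ell^{1/2}.
\]
Besides the localized $G$, the terms of $E$ have the following sizes after this integration. We use \eqref{chi} and $\ell^{5/2}=R^{-5/9}$.
\begin{itemize}
\item Derivatives of $\theta_1,\theta_2$ and the term $vV_y$ give $\ell^{-2}\|V\|_2+\ell^{-1}\|V_y\|_2$.
\item Freezing $u$ gives $R^{-5/9}\|\nabla V\|_2\lesssim R^{4/9}\|V\|_2$. Freezing $u_{yy}$ gives $R^{7/18}\|V\|_2$.
\item The terms with $\nabla\chi$ give $(\ell+R^{-1/2})R^{5/9}\|V\|_2\lesssim R^{1/3}\|V\|_2$.
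\item For the commutator with $A(D)$, Plancherel's identity in $X$ gives
\[
\int_{\T^d}\big\|[A(D),\chi(\cdot-X)]V\big\|^2\dd X\simeq\sum_l|\hat\chi(l)|^2\big\|(A(D+l)-A(D))V\big\|^2\lesssim R^{1/9}\|V\|^2 .
\]
\end{itemize}
Each is $O(\mathcal D)$. By \eqref{avg} and the estimate near the wall, \eqref{claim} will follow from
\begin{equation}\label{mode}
R^{1/2}\|\hat F(k)\|_2\lesssim R^{1/4}\|\hat F(0,k)\|+\|\hat E(k)\|_2\qquad\text{for }R/4\le|k|\le4R .
\end{equation}

\subsection{The frozen equation}
Fix such a $k$ and put $e=k/|k|$. Let $J$ be the symbol at $k$ of the matrix in \eqref{frozen}, so that $|J|\lesssim R^{1/2}$.

\emph{Case 1: $|e\cdot b|>b_0$.} The Fourier transform in $\eta$ shows that the semigroup generated by $\pa_\eta^2-i(k\cdot b)\eta$ has norm $\exp(-(k\cdot b)^2t^3/12)$. The term $A(k)\ge0$ only adds decay. Since $|\eta|\le\ell$ on the support of $F$, the quadratic potential and $J$ together are $O(R^{5/9})$. Treating them as sources in Duhamel's formula,
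\[
\|\hat F(k)\|_2\lesssim R^{-1/3}\|\hat F(0,k)\|+R^{-2/3}\big(\|\hat E(k)\|_2+R^{5/9}\|\hat F(k)\|_2\big).
\]
For large $R$ this implies \eqref{mode}.

\emph{Case 2: $|e\cdot b|\le b_0$.} Let $\omega^2=i\,k\cdot c/2$ with $\re\omega\ge0$. By \eqref{H},
\[
\re\omega=\tfrac12|k\cdot c|^{1/2}\le\kappa_1|k|^{1/2}.
\]
The scalar operator $H=-\pa_\eta^2+ik\cdot(b\eta+\frac12c\eta^2)$ generates a contraction semigroup and commutes with $J$. We claim that
\begin{equation}\label{osc}
\|e^{-tH}\|\le Ce^{-t\re\omega}
\end{equation}
with an absolute constant $C$. This is clear if $\omega=0$. Otherwise we complete the square, drop an imaginary constant and rescale. This reduces us to $H=-\pa_\eta^2+\omega^2\eta^2$ with $\omega=e^{\pm i\pi/4}$. Its semigroup has the Mehler kernel
\[
\Big(\frac{\omega}{2\pi\sinh2\omega t}\Big)^{1/2}\exp\Big(-\omega\,\frac{(\eta^2+\eta'^2)\cosh2\omega t-2\eta\eta'}{2\sinh2\omega t}\Big),
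\]
whose Hilbert--Schmidt norm is $O(e^{-t\re\omega})$ as $t\to\infty$. This proves \eqref{osc}.

Next, a direct computation gives $J^3=2i(k\cdot c)J=4\omega^2J$. Hence
\[
e^{tJ}=I+\frac{\sinh2\omega t}{2\omega}J+\frac{\cosh2\omega t-1}{4\omega^2}J^2,\qquad |e^{tJ}|\lesssim(1+R^{1/2}t)^2e^{2t\re\omega}.
\]
Combining this with \eqref{osc} and $A(k)\ge\kappa_2|k|^{1/2}$, we obtain
\[
\big\|e^{t(J-H-A(k))}\big\|\lesssim(1+R^{1/2}t)^2\exp\big(-(\kappa_2-\kappa_1)|k|^{1/2}t\big).
\]
The right side has $L^1_t$ norm $O(R^{-1/2})$ and $L^2_t$ norm $O(R^{-1/4})$. Duhamel's formula gives \eqref{mode}, and Lemma \ref{lem:key} is proved. \qed

\end{document}
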